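\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\ok}{\bar k}
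\newcommand{\qz}{\Q/\Z}
\newcommand{\ql}{\Q/\Lambda}

\title{The transcendental Brauer group of open varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Answering a question of Szamuely, we determine the fields $k$ over which $\Br X\to(\Br X_{\ok})^{\Gamma_k}$ has finite cokernel for every smooth variety $X$. They include the $p$-adic fields, but not $\C(t)$, $\Q_p(t)$ or $\Q^{ab}$. For open subsets of rationally connected varieties, finiteness over all fields is equivalent to a splitting of the mixed Hodge structure on $H^2$.
\end{abstract}

\section{Introduction}\label{Sec1}

Let $X$ be a smooth variety over a field $k$ with separable closure $\ok$ and absolute Galois group $\Gamma_k$. The \emph{transcendental Brauer group} of $X$ consists of the classes in $\Br X_{\ok}$ that descend to $X$. Such classes are Galois-invariant, and the failure of the converse is measured by
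\[
D(X):=\Coker\big(\Br X\to(\Br X_{\ok})^{\Gamma_k}\big).
\]

Suppose that $k$ has characteristic $0$. For a torus $T$, the group $D(T)$ is killed by $2$ \cite[Section 9.1]{BGbook}. Demeio \cite{Demeio} proved that it vanishes if $T$ is quasi-trivial or $k$ is local or global, and Petrov and Skorobogatov \cite{PS} gave a formula for the differential that computes it. For projective $X$, Colliot-Th\'el\`ene and Skorobogatov \cite{CTS} proved that $D(X)$ is finite. Szamuely asked whether this finiteness extends to all smooth quasi-projective varieties (see the introduction of \cite{CTS}), and a positive answer is given in \cite[Section 6]{CTS} when $k$ is finitely generated over $\Q$. Yuan \cite{Yuan} and Qin \cite{Qin} obtained analogues of the results of \cite{CTS} in positive characteristic.

We answer Szamuely's question over every field. For a smooth $k$-variety $U$ and points $P,Q\in U(k)$, put
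\[
\Delta(U;P,Q):=\{\chi(P)-\chi(Q)\ :\ \chi\in H^1(U,\qz)\}\subset H^1(k,\qz).
\]

\begin{theorem}\label{Thm1}
For a field $k$ of any characteristic, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $D(X)$ is finite for every smooth $k$-variety $X$;
\item $D(X)$ is finite for every smooth affine surface $X$ over a finite separable extension of $k$;
\item $\Delta(U;P,Q)$ is finite for every smooth curve $U$ over a finite separable extension $L$ of $k$ and all $P,Q\in U(L)$.
\end{enumerate}
\end{theorem}

Condition (iii) only involves abelian covers of curves, and it can be decided for the usual fields. We say that a field $F$ has the \emph{Katz--Lang property} if, for every smooth curve $U$ over a finite separable extension $L$ of $F$, the part of $H^1(U_{\bar L},\qz)^{\Gamma_L}$ prime to the characteristic is finite. Finitely generated fields have this property \cite[Theorem 1]{KL}.

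\begin{theorem}\label{Thm2}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The group $D(X)$ is finite for every smooth variety $X$ over a $p$-adic field. The same holds over $F((t_1))\cdots((t_n))$ if $F$ is $p$-adic or finitely generated over $\Q$.
\item Let $k$ be a finitely generated transcendental extension of a field $F$ of characteristic $0$. Then $D(X)$ is finite for every smooth $k$-variety $X$ if and only if $F$ has the Katz--Lang property. This fails if $F$ is algebraically closed, real closed or $p$-adic.
\item If $(k,a)$ is one of $(\C(t),t)$, $(\C((t)),t)$, $(\Q^{ab},2)$, then $D(X_a)$ is infinite for the rational affine surface
\[
X_a:\quad uv=(x-1)(x-a),\quad x\neq0.
\]
\end{enumerate}
\end{theorem}

The $p$-adic case differs from the finitely generated one. Over a finitely generated field only finitely many geometric residues along the boundary are Galois-invariant, which reduces the problem to a compactification. Over a $p$-adic field there may be infinitely many, and one has to show that the ramified classes descend. The behavior of tori is also special: we exhibit a semiabelian surface $G$ with $D(G)\cong(\qz)^2$ (Example \ref{Ex1}).

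One may instead fix the variety and let the field vary. For a class of varieties that contains all open subsets of rationally connected ones, the answer comes from Hodge theory.

\begin{theorem}\label{Thm3}
Let $k\subset\C$ be finitely generated, and let $X$ be a dense open subset of a smooth projective $k$-variety $Y$ with $H^1(Y,\mathcal O)=H^2(Y,\mathcal O)=0$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $D(X_K)$ is finite for every field extension $K/k$;
\item the order of $D(X_K)$ is bounded as $K$ runs through the finite extensions of $k$;
\item $W_2H^2(X(\C),\Q)$ is a direct summand of the mixed Hodge structure $H^2(X(\C),\Q)$.
\end{enumerate}
\end{theorem}

For a torus, or any connected linear group, (iii) holds because $W_2H^2=0$.

The three theorems rest on a reciprocity law (Theorem \ref{ThmRec}). Up to a bounded multiple, an invariant class descends exactly when its residues descend to characters of the boundary whose values on certain curves sum to zero in the cohomology of their Picard groups. The idea of detecting the obstruction on curves is that of \cite{CTS}, where the obstruction restricts to zero. For an open variety it does not, and we compute it.

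Descent conditions of Kummer type, like the one for $X_a$, already occur in the computations for Markoff surfaces by Colliot-Th\'el\`ene, Wei and Xu \cite[Section 4]{CWX} (see also \cite{LM}), so the bare possibility of an infinite cokernel is implicit there. The period computation used for Theorem \ref{Thm3} follows Carlson \cite{Carlson} and Looijenga \cite{Looijenga}.

\begin{remark*}
We do not know a criterion like that of Theorem \ref{Thm3} without the two vanishing assumptions on $Y$. Theorem \ref{ThmRec} does not need them.
\end{remark*}

\vskip3mm

{\bf Structure of the paper.} Section \ref{Sec2} contains notation and reductions. We prove the reciprocity law in Section \ref{Sec3}. In Section \ref{Sec4} we compute $D(X)$ for some surfaces and deduce Theorem \ref{Thm1}. Theorems \ref{Thm2} and \ref{Thm3} are proved in Sections \ref{Sec5} and \ref{Sec6}. The appendix contains a lemma of Kummer theory needed for Theorem \ref{Thm3}.

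\section{Notation}\label{Sec2}

A \emph{variety} is a separated geometrically integral scheme of finite type over a field. We write $\bar X:=X_{\ok}$. Cohomology of schemes is \'etale cohomology.

Outside the expression ``$p$-adic field'', $p$ denotes the characteristic exponent of $k$, so that $p=1$ in characteristic $0$. We put $\Lambda:=\Z[1/p]$, and $M':=M\otimes\Lambda$ for an abelian group or sheaf $M$. Thus $\Br'X$ and $D(X)'$ are the prime-to-$p$ parts of $\Br X$ and $D(X)$. We write $M\{p\}$ for the $p$-primary torsion.

For a character $\chi$ and a unit $u$, we denote by $(\chi,u)$ the associated cyclic Brauer class. Residues are normalized so that $(\chi,\pi)$ has residue $\chi$ when $\chi$ is unramified and $\pi$ is a uniformizer. We ignore universal signs in connecting maps, as they play no role.

If $Q\in U(k)$, the Hochschild--Serre spectral sequence gives
\begin{equation}\label{EqH1}
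H^1(\bar U,\qz)^{\Gamma_k}\cong\{\chi\in H^1(U,\qz):\chi(Q)=0\}.
\end{equation}
We say that $k$ \emph{satisfies $(\Delta')$} if condition (iii) of Theorem \ref{Thm1} holds for the groups $\Delta(U;P,Q)'$.

\begin{lemma}\label{LemRed}
Let $X$ and $U$ be smooth $k$-varieties, and $P,Q\in U(k)$.
\begin{enumerate}[label=(\alph*)]
\item Each of $D(X)'$ and $\Delta(U;P,Q)'$ is finite as soon as it has finite exponent.
\item These two groups are unchanged by purely inseparable extensions of $k$. Each of them is finite if it is finite after some finite extension of $k$.
\item Condition $(\Delta')$ and the Katz--Lang property pass from $k$ to its perfect closure and to its finite extensions.
\item If $k$ is perfect, there is an open subset $X_1$ of a smooth projective variety over a finite extension of $k$ such that $D(X)'$ is finite if $D(X_1)'$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The two groups are subquotients of $\Br'\bar X$ and $H^1(\bar U,\ql)$. These are torsion groups whose $n$-torsion is finite for every $n$.

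(b) A purely inseparable extension changes neither the \'etale site nor the sheaf $\G_m'$. For a finite separable extension, use restriction, corestriction and (a).

(c) A curve with marked points over a finite extension of the perfect closure is defined over $L^{1/p^n}$ for some $n$ and some finite separable $L/k$. Transport it to $L$ by the Frobenius isomorphism, and argue as in (b).

(d) By \cite[Theorem 4.1]{deJong}, there is an alteration $g:X_1\to X$ with $X_1$ open in a smooth projective variety over its field of constants $L$. The map $g$ is finite and flat over an open set $V\subset X$ whose complement has codimension $\geq2$. By purity, $\Br'V=\Br'X$ and $\Br'\bar V=\Br'\bar X$. So there is a corestriction $\Br'X_1\to\Br'X$, compatible with base change to $\ok$, whose composite with $g^*$ is multiplication by $\deg g$ \cite[Section 3.8]{BGbook}. Since $\Br(X_1\times_k\ok)^{\Gamma_k}=\Br(X_1\times_L\ok)^{\Gamma_L}$, if $N$ kills $D(X_1)'$ then $N\deg g$ kills $D(X)'$.
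\end{proof}

\section{Transcendental Brauer groups and reciprocity on curves}\label{Sec3}

Let $k$ be perfect, $Y$ be a smooth projective $k$-variety of positive dimension, and $X\subset Y$ be a dense open subset with reduced complement $W$. We let:
\begin{enumerate}
\item $Y^\circ$ be obtained from $Y$ by removing the singular locus of $W$ and the components of $W$ of codimension $\geq2$;
\item $Z:=Y^\circ\setminus X$, a smooth divisor in $Y^\circ$, and $r:\Br'X\to H^1(Z,\ql)$ be the residue map;
\item $\Pi$ be the free $\Lambda$-module on the components of $\bar Z$, so that $H^2(k,\Pi)$ is the kernel of $H^1(Z,\ql)\to H^1(\bar Z,\ql)$;
\item $\cB(X)$ be the group of pairs $(\alpha,\rho)\in(\Br'\bar X)^{\Gamma_k}\times H^1(Z,\ql)$ with $r(\alpha)=\rho|_{\bar Z}$.
\end{enumerate}
There is a natural map $\Br'X\to\cB(X)$.

A \emph{test curve} is a morphism $f:C\to Y^\circ$ from a smooth projective $k$-scheme of pure dimension $1$, not necessarily connected, such that $S:=f^{-1}(Z)_{red}$ is finite. Write $f^*\bar Z=\sum_{s\in\bar S}e_s[s]$. The map $\Lambda^{\bar S}\to\Pic'\bar C$, $s\mapsto e_s[s]$, induces
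\[
\lambda_f:H^1(Z,\ql)\xrightarrow{f^*}H^1(S,\ql)=H^2(k,\Lambda^{\bar S})\to H^2(k,\Pic'\bar C).
\]
If all points of $S$ are rational, then $\lambda_f(\rho)=\sum_se_s[s]\cup\rho(f(s))$, where we identify $H^1(k,\ql)$ with $H^2(k,\Lambda)$. We also regard $\lambda_f$ as a map on $\cB(X)$.

\begin{theorem}\label{ThmRec}
There exist a test curve $f$ and an integer $N\geq1$ such that, for all $x\in\cB(X)$:
\begin{enumerate}[label={\em(\Roman*)}]
\item if $x$ comes from $\Br'X$, then $\lambda_f(x)=0$;
\item if $\lambda_f(x)=0$, then $Nx$ comes from $\Br'X$.
\end{enumerate}
Moreover, a subgroup of finite index in $D(X)'$ maps with finite kernel onto
\[
\lambda_f(\cB(X))\,/\,\lambda_f(H^2(k,\Pi)).
\]
\end{theorem}

For $X=Y$ we have $\lambda_f=0$, and this is the finiteness theorem of \cite{CTS}.

\subsection{Proof of Theorem \ref{ThmRec}}

\begin{proposition}\label{PropOb}
There is a homomorphism $\ob:\cB(X)\to H^2(k,\Pic'\bar Y)$ such that:
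\begin{enumerate}[label={\em(\alph*)}]
\item $\ob$ kills the image of $\Br'X$; conversely, if $\ob(x)=0$ and $X$ has a closed point of degree $d$, then $dx$ comes from $\Br'X$;
\item on $H^2(k,\Pi)\subset\cB(X)$, the map $\ob$ is induced by the divisor class map $\Pi\to\Pic'\bar Y$;
\item $f^*\circ\ob=\lambda_f$ for every test curve $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $j:X\to Y^\circ$ and $i:Z\to Y^\circ$ be the inclusions. We have an exact sequence
\begin{equation}\label{EqDiv}
0\to\G_m'\to j_*\G_m'\to i_*\Lambda\to0.
\end{equation}
Moreover $R^qj_*\G_m'=0$ for $q>0$. For $q=1$ this holds by regularity. For $q\geq2$ the sheaf is torsion, and its $n$-torsion, for $n$ prime to $p$, is a quotient of $R^qj_*\mu_n$, which vanishes by purity for smooth pairs \cite[VI.5]{Milne}.

Take a termwise split exact sequence of injective resolutions of \eqref{EqDiv}, and then sections over $\bar Y^\circ$. We obtain an exact sequence
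\[
0\to A\to B\to E\to0
\]
of complexes of discrete $\Gamma_k$-modules, representing $R\Gamma(\bar Y^\circ,\G_m')$, $R\Gamma(\bar X,\G_m')$ and $R\Gamma(\bar Z,\Lambda)$. The map $B\to E$ induces the residue in degree $2$. As $Y\setminus Y^\circ$ has codimension $\geq2$ and $Z$ is normal,
\[
H^0(A)=(\ok^*)',\quad H^1(A)=\Pic'\bar Y,\quad H^0(E)=\Pi,\quad H^1(E)=0,\quad H^2(E)=H^1(\bar Z,\ql).
\]

Put $A_1:=\tau_{\leq1}A\subset A$ and $B_1:=B/A_1$. The kernel $A/A_1$ of $B_1\to E$ has no cohomology in degrees $\leq1$, so $H^0(B_1)=\Pi$ and $H^1(B_1)=0$. Since $A_1$ has none in degrees $\geq2$, we also have $H^2(B_1)=H^2(B)=\Br'\bar X$. The hypercohomology spectral sequences of $B_1$ and $E$ thus give a commutative diagram with exact rows:
\[
\begin{array}{ccccccccc}
0&\to&H^2(k,\Pi)&\to&H^2(k,B_1)&\to&(\Br'\bar X)^{\Gamma_k}&\to&H^3(k,\Pi)\\
&&\|&&\downarrow&&\downarrow&&\|\\
0&\to&H^2(k,\Pi)&\to&H^1(Z,\ql)&\to&H^1(\bar Z,\ql)^{\Gamma_k}&\to&H^3(k,\Pi).
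\end{array}
\]
Its middle square is cartesian, so $H^2(k,B_1)=\cB(X)$. From $0\to A_1\to B\to B_1\to0$ we now get an exact sequence
\begin{equation}\label{EqDelta}
\Br'X\to\cB(X)\xrightarrow{\delta}H^3(k,A_1)\to H^3(X,\G_m').
\end{equation}
We define $\ob$ as $\delta$ followed by the second map of the exact sequence
\[
H^3(k,(\ok^*)')\to H^3(k,A_1)\to H^2(k,\Pic'\bar Y).
\]

(a) The first assertion is clear. If $\ob(x)=0$, then $\delta(x)$ comes from some $y\in H^3(k,(\ok^*)')$. By \eqref{EqDelta}, $y$ vanishes on $X$, hence on the given closed point. So $dy=0$ and $\delta(dx)=0$.

(b) The map in question is induced by $\Pi\to B_1\to A_1[1]\to\Pic'\bar Y$. This is a morphism in the derived category between two modules, so it is determined by its effect on $H^0$. There it is the connecting map $H^0(E)\to H^1(A)$, i.e.\ the divisor class map.

(c) Let $x=(\alpha,\rho)$. The sequence $A_1\to B\to B_1$ maps to $A\to B\to E$. Hence the image of $\delta(x)$ in $H^3(k,A)=H^3(Y^\circ,\G_m')$ is $\partial\rho$, where $\partial$ is the connecting map of \eqref{EqDiv}.

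Let $A_C$, $E_C$ and $\partial_C$ be the analogous objects for $C\setminus S\subset C$. Pullback of functions maps \eqref{EqDiv} to its analogue on $C$, multiplying valuations at $s$ by $e_s$. So the image of $\delta(x)$ in $H^3(k,A_C)$ is $\partial_C((e_s\,\rho(f(s)))_s)$. By Tsen's theorem $A_C$ has cohomology only in degrees $0$ and $1$, so there is a map $A_C[1]\to\Pic'\bar C$, compatible with $A_1[1]\to\Pic'\bar Y$. As in (b), the composite $\Lambda^{\bar S}=E_C\to A_C[1]\to\Pic'\bar C$ is the divisor class map. This gives $f^*\ob(x)=\lambda_f(\rho)$.
\end{proof}

The next lemma is essentially contained in the proof of \cite[Th\'eor\`eme 2.1]{CTS}.

\begin{lemma}\label{LemCurve}
There is a test curve $f$ such that the kernel of $f^*:H^2(k,\Pic'\bar Y)\to H^2(k,\Pic'\bar C)$ has finite exponent, and the classes of the components of $\bar C$ span the dual of $\NS(\bar Y)_\Q$.
\end{lemma}

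\begin{proof}
If $Y$ is a curve, take $C=Y$. Otherwise choose very ample classes $L_1,\ldots,L_h$ spanning $\NS(\bar Y)_\Q$. Let $C_j\subset\bar Y$ be a general complete intersection curve of type $(L_1,\ldots,L_1,L_j)$. It is smooth and connected, lies in $\bar Y^\circ$ and meets $\bar X$. By the Hodge index theorem, the $C_j$ span the dual of $\NS(\bar Y)_\Q$. By the Lefschetz theorem, the map of abelian varieties $(\Pic^0_{\bar Y})_{red}\to\Pic^0_{C_1}$ has finite kernel. The disjoint union of the $C_j$ and their conjugates descends to a test curve $C$.

To bound the kernel we may extend $k$ finitely. So assume that $\Gamma_k$ acts trivially on $\NS(\bar Y)$ and on the set of the $n$ components of $\bar C$. The degree map $\NS(\bar Y)\to\Z^n$ has finite kernel, so there is a map back such that the composite on $\NS(\bar Y)$ is multiplication by some $b>0$. By Poincar\'e reducibility, the same holds for $\Pic^0\bar Y\to\Pic^0\bar C$, equivariantly, with some integer $a>0$.

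If $f^*y=0$, then $by$ comes from some $z\in H^2(k,(\Pic^0\bar Y)')$. Since $H^1(k,\Lambda^n)=0$, the image of $z$ in $H^2(k,(\Pic^0\bar C)')$ vanishes. Thus $az=0$ and $aby=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmRec}]
Statements (I) and (II) follow from Proposition \ref{PropOb} and Lemma \ref{LemCurve}. The image $D_0$ of $\cB(X)$ in $D(X)'$ is the quotient of $\cB(X)$ by $H^2(k,\Pi)$ and the image of $\Br'X$. By (I) it maps onto $\lambda_f(\cB(X))/\lambda_f(H^2(k,\Pi))$. By (II) the kernel is killed by $N$, so it is finite.

Let $L/k$ be a finite extension over which each component of $\bar Z$ has a rational point. By \eqref{EqH1}, any $\bar\rho\in H^1(\bar Z,\ql)^{\Gamma_k}$ descends to $Z_L$, so $[L:k]\bar\rho$ descends to $Z$. Hence $D(X)'/D_0$ is killed by $[L:k]$, and it is finite too.
\end{proof}

\subsection{Two consequences}

\begin{corollary}\label{CorFin}
If a field $k$ satisfies $(\Delta')$, then $D(X)'$ is finite for every smooth $k$-variety $X$.
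\end{corollary}

\begin{proof}
By Lemma \ref{LemRed} we may assume that we are in the situation of Theorem \ref{ThmRec}, and we may extend $k$ finitely. Take the test curve $f$ of Lemma \ref{LemCurve}, which remains suitable after such an extension. We may assume that each component $Z_i$ of $\bar Z$ is defined over $k$ and has a point $z_i\in Z_i(k)$, and that all points of $S$ are rational.

Two distinct points of $\bar Z_i$ lie on an irreducible curve \cite[\S6]{Mumford}. Normalizing it and extending $k$ again, we may assume that every $f(s)\in Z_i$ other than $z_i$ is joined to $z_i$ by a map from a smooth $k$-curve with two rational points. By $(\Delta')$, some integer $m>0$ kills $\rho(f(s))-\rho(z_i)$ for all $\rho\in H^1(Z,\ql)$, all $i$ and all $s$ with $f(s)\in Z_i$.

Given $\alpha\in(\Br'\bar X)^{\Gamma_k}$, use \eqref{EqH1} to lift $r(\alpha)$ to a character $\rho$ with $\rho(z_i)=0$ for all $i$. Then $\lambda_f(m\rho)=0$, so $Nm\alpha$ descends to $X$.
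\end{proof}

Proposition \ref{PropOb} also yields surjectivity statements. The following one applies to the complement of any Galois-stable arrangement of hyperplanes. For quasi-trivial tori it gives back \cite[Theorem 1.1(i)]{Demeio}.

\begin{corollary}
Let $k$ be perfect and $X\subset\A^n\subset Y=\mathbb P^n$ be a dense open subset. If each component of $Z$ has a zero-cycle of degree $1$ over its field of constants, then $D(X)'=0$.
\end{corollary}

\begin{proof}
The hypothesis makes $H^1(Z,\ql)\to H^1(\bar Z,\ql)^{\Gamma_k}$ surjective, so every invariant class lifts to some $x\in\cB(X)$. The hyperplane at infinity splits $\Pi\to\Pic'\bar Y$. By Proposition \ref{PropOb}(b) we may therefore choose $x$ with $\ob(x)=0$. The degrees of the closed points of $X$ have greatest common divisor $1$, so $x$ comes from $\Br'X$.
\end{proof}

\section{Transcendental Brauer groups of some surfaces}\label{Sec4}

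Let $k$ be any field, $U$ be a smooth affine $k$-curve, and $P\neq Q$ be rational points of $U$. Let $u$ be the coordinate on $\A^1$. We define $X(U;P,Q)$ by blowing up $U\times\A^1$ at $(P,0)$ and $(Q,0)$ and removing the strict transform of $U\times\{0\}$. Locally over $U$ it is given by $uv=\pi$, where $\pi$ is an equation of the divisor $P+Q$, so it is a smooth affine surface. It is the union of $U\times\G_m$ and of two affine lines $E_P$ and $E_Q$, along each of which $u$ is a uniformizer.

\begin{theorem}\label{ThmSurf}
\leavevmode
\begin{enumerate}[label={\em(\Roman*)}]
\item For $X=X(U;P,Q)$ we have $D(X)'\cong\Delta(U;P,Q)'$.
\item Let $(E,O)$ be an elliptic curve, $P\neq O$ be a rational point, and $G$ be the extension of $E$ by $\G_m$ defined by the divisor $P-O$. Then $D(G)'\cong\Delta(E;P,O)'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(I) By the residue sequence along $U\times\{0\}$ and the equality $\Br'(U\times\A^1)=\Br'U$, every element of $\Br'(U\times\G_m)$ is uniquely of the form
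\[
\beta+(\chi,u),\qquad\beta\in\Br'U,\quad\chi\in H^1(U,\ql).
\]
Both $\beta$ and $\chi$ are unramified on $X$, so the residues of this class along $E_P$ and $E_Q$ are the constant characters $\chi(P)$ and $\chi(Q)$. By purity, it lies in $\Br'X$ if and only if $\chi(P)=\chi(Q)=0$.

Over $\ok$ these conditions are empty and $\Br'\bar U=0$, so $\Br'\bar X\cong H^1(\bar U,\ql)$ as Galois modules. By \eqref{EqH1}, the invariant classes correspond to the $\chi$ with $\chi(Q)=0$. Such a class descends if and only if $\chi(P)=0$, so $\chi\mapsto\chi(P)$ induces the sought isomorphism.

(II) Put $U:=E\setminus\{P,O\}$. Then $G|_U=U\times\G_m$, with a coordinate $u$ whose divisor on $G$ is the difference of fibers $G_P-G_O$. Near $G_P$ write $u=\pi w$, where $\pi$ is a uniformizer at $P$ and $w$ restricts to a coordinate on $G_P\cong\G_m$. The residue of $\beta+(\chi,u)$ along $G_P$ is
\[
r_P(\beta+(\chi,\pi))\pm r_P(\chi)\cup(w).
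\]
The first term is constant. The second is geometrically non-trivial unless $\chi$ is unramified at $P$. Arguing in the same way at $O$, we see that the class lies in $\Br'G$ if and only if
\[
\chi\in H^1(E,\ql),\qquad r_P(\beta)=-\chi(P),\qquad r_O(\beta)=\chi(O).
\]
Thus $\Br'\bar G\cong H^1(\bar E,\ql)$. The residues of $\beta$ sum to zero, so the invariant class given by a character $\chi$ with $\chi(O)=0$ descends only if $\chi(P)=0$. In that case it does descend, with $\beta=0$.
\end{proof}

\begin{example}\label{Ex1}
The surface $X_a$ of Theorem \ref{Thm2} is $X(\G_m;a,1)$. If $\mu_n\subset k$, then $\Delta(\G_m;a,1)$ contains the Kummer character of $\sqrt[n]{a}$. For $k=\C(t)$ and $a=t$ we find $D(X_a)=\Br\bar X_a\cong\qz$: every geometric class is invariant, and only $0$ descends.

Similarly, let $E$ be a complex elliptic curve, $k:=\C(E)$, and $P\in E(k)$ be the generic point. Then $\Delta(E_k;P,O)=H^1(E,\qz)$, so $D(G)\cong(\qz)^2$.
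\end{example}

\subsection{Proof of Theorem \ref{Thm1}}

\begin{lemma}\label{LemWeil}
Let $L/k$ be finite separable, and $X$ be a smooth affine $L$-variety. If $D(X)$ has infinite exponent, so does $D(V)$ for the Weil restriction $V:=R_{L/k}X$.
\end{lemma}

\begin{proof}
Over a large finite Galois extension $M/k$, the variety $V$ is the product of the conjugates of $X$, and the projection $q:V_L\to X$ has a section $s$ whose other coordinates are constant. For $\alpha\in(\Br\bar X)^{\Gamma_L}$, the class $\tilde\alpha:=\sum_{\sigma\in\Gamma_k/\Gamma_L}\sigma(q^*\alpha)$ is $\Gamma_k$-invariant, and $s^*\tilde\alpha=\alpha$. If $N$ kills $D(V)$, then $N\alpha$ descends to $X_M$, and so $[M:L]N\alpha$ descends to $X$.
\end{proof}

\begin{lemma}\label{Lemp}
If $p>1$ and $X$ is a smooth affine $k$-variety, then $D(X)\{p\}\cong H^2(k,\Pic\bar X)\{p\}$.
\end{lemma}

\begin{proof}
On a smooth $\F_p$-scheme $V$ there is an exact sequence of \'etale sheaves \cite[III.4.14]{Milne}
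\[
0\to\G_m\xrightarrow{p}\G_m\to\Omega^1_{V,\mathrm{closed}}\to\Omega^1_V\to0.
\]
If $V$ is affine, the last two sheaves have no higher cohomology. Hence $H^2(V,\G_m/p)=0$, and $H^3(V,\G_m)$ has no $p$-torsion. As $X$ is a filtered limit of such schemes, the torsion group $H^3(X,\G_m)$ has no $p$-torsion either.

In the Hochschild--Serre spectral sequence of $\G_m$ on $X$ we thus have $E_\infty^{2,1}\{p\}=0$. We also have $E_2^{a,b}\{p\}=0$ for $a\geq3$, because $\operatorname{cd}_p\Gamma_k\leq1$. It follows that, on $p$-primary parts, $d_2^{0,2}:(\Br\bar X)^{\Gamma_k}\to H^2(k,\Pic\bar X)$ is surjective and its kernel is the image of $\Br X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Suppose first that $p>1$ divides the degree of some finite separable extension of $k$. Then some finite separable $L/k$ has $H^1(L,\Q_p/\Z_p)\neq0$. This group is divisible, as $\operatorname{cd}_p\Gamma_L\leq1$, so it has infinite exponent. The affine quadric $X:uv=x(x-1)$ over $L$ has $\Pic\bar X=\Z$ with trivial action. By Lemmas \ref{Lemp} and \ref{LemWeil}, both (ii) and (i) fail. So does (iii), since $\Delta(\A^1_L;1,0)$ contains $H^1(L,\Q_p/\Z_p)$. Indeed, the Artin--Schreier--Witt character of $(a_0x,\ldots,a_nx)$ is trivial at $x=0$ and is that of $(a_0,\ldots,a_n)$ at $x=1$.

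In all other cases, corestriction shows that $D=D'$ and $\Delta=\Delta'$ over every finite separable extension of $k$. Then (iii) implies (i) by Corollary \ref{CorFin}, and (i) implies (ii) by Lemmas \ref{LemWeil} and \ref{LemRed}(a). Finally, (ii) implies (iii) by Theorem \ref{ThmSurf}(I). Here we may assume that $U$ is affine, because removing a closed point other than $P$ and $Q$ can only enlarge $\Delta(U;P,Q)$.
\end{proof}

\section{Transcendental Brauer groups over local fields and function fields}\label{Sec5}

\begin{theorem}\label{ThmFields}
\leavevmode
\begin{enumerate}[label={\em(\Roman*)}]
\item Every $p$-adic field satisfies $(\Delta')$.
\item Suppose that $F$ satisfies $(\Delta')$ and that each finite extension of $F$ contains only finitely many roots of unity. Then $F((t))$ has the same two properties.
\item A finitely generated transcendental extension $k$ of a field $F$ satisfies $(\Delta')$ if and only if $F$ has the Katz--Lang property.
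\end{enumerate}
\end{theorem}

For (I) we use the class field theory of curves. Let $C$ be a smooth projective curve over a $p$-adic field $L$. The local reciprocity maps of its closed points define a map $\sigma:\bigoplus_xL(x)^*\to\pi_1^{ab}(C)$.

\begin{theorem}[Bloch \cite{Bloch}, Saito \cite{Saito}]\label{ThmBS}
The image under $\sigma$ of the kernel of the norm $\bigoplus_xL(x)^*\to L^*$ is finite.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{ThmFields}]
In (I) and (II), let $U$ be a smooth curve with rational points $P,Q$ over a finite extension $L$ of the field in question. By Lemma \ref{LemRed} it suffices to bound the exponent of $\Delta(U;P,Q)'$, and we may extend $L$ finitely. So we may take $U$ to be the complement of finitely many rational points in a smooth projective curve $C$. The ramification of $\chi\in H^1(U,\ql)$ at these points lies in $H^0(L,\ql(-1))$. This group is finite, because an element of order $n$ is invariant only if $\mu_n\subset L$. Hence a fixed multiple of $\chi$ extends to $C$, and we may assume $U=C$.

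(I) Let $m$ be the order of the finite group in Theorem \ref{ThmBS}. For $a\in L^*$, let $z_a$ have components $a$ at $P$ and $a^{-1}$ at $Q$. It has trivial norm, and $\chi(\sigma(z_a))$ is the value of $\chi(P)-\chi(Q)$ on the image of $a$ in $\Gamma_L^{ab}$. These images are dense, so $m$ kills $\chi(P)-\chi(Q)$.

(II) The field $L$ is a Laurent series field over a finite extension $F_1$ of $F$, so it has finitely many roots of unity. Let $\mathcal C$ be a regular proper flat model of $C$ over its valuation ring $\mathcal O_L$ \cite{Lipman}. The function field of each component of the special fiber has finitely many roots of unity. As above, there is thus an integer $w>0$ such that $w\chi$ is unramified along these components for every $\chi\in H^1(C,\ql)$. By purity of the branch locus, $w\chi$ extends to a character $\psi$ of $\mathcal C$.

Let $P_0$ and $Q_0$ be the reductions of $P$ and $Q$. Then $\psi(P)-\psi(Q)$ is the image of $\psi(P_0)-\psi(Q_0)$ under
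\[
H^1(F_1,\ql)=H^1(\mathcal O_L,\ql)\to H^1(L,\ql).
\]
The special fiber is geometrically connected. So, over a finite extension of the perfect closure of $F_1$, the points $P_0$ and $Q_0$ are joined by a chain of maps from smooth curves with two rational points. By $(\Delta')$ for $F$ and Lemma \ref{LemRed}, an integer independent of $\psi$ kills $\psi(P_0)-\psi(Q_0)$.

(III) Suppose that $F$ has the Katz--Lang property, and let $U$ be a smooth curve over a finite extension $L$ of $k$. We use the specialization argument of \cite{KL}. After extending $L$ finitely, $U$ spreads out to the complement of disjoint sections in a smooth projective curve over a normal integral $F$-scheme $B$ of finite type with function field $L$. For $n$ prime to $p$, the groups $H^1(-,\Z/n)$ of the geometric fibers form a local system on $B$. Hence $H^1(\bar U,\ql)^{\Gamma_L}$ embeds in the analogous group for the fiber over a closed point, which is finite. By \eqref{EqH1}, $k$ satisfies $(\Delta')$.

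Conversely, let $U$ be a smooth curve over a finite extension $F_1$ of $F$ with $H^1(\bar U,\ql)^{\Gamma_{F_1}}$ infinite. Enlarging $F_1$, we may choose $Q\in U(F_1)$. Let $t\in k$ be transcendental over $F$, and use a non-constant function on $U$ to view $F_1(U)$ as a finite extension of $F(t)$. A compositum $L$ of $k$ and $F_1(U)$ over $F(t)$ is finite over $k$ and finitely generated over $F_1(U)$. Let $P\in U(L)$ be the generic point. Evaluation at $P$ is the composite
\[
H^1(U,\ql)\hookrightarrow H^1(F_1(U),\ql)\to H^1(L,\ql).
\]
Its kernel is finite, since the algebraic closure of $F_1(U)$ in $L$ is a finite extension. Infinitely many characters of $U$ vanish at $Q$, so $\Delta(U_L;P,Q)'$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
(i) Finitely generated fields have the Katz--Lang property, so they satisfy $(\Delta')$ by \eqref{EqH1}. Now apply Theorem \ref{ThmFields}(I), (II) and Corollary \ref{CorFin}.

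(ii) The equivalence follows from Theorems \ref{ThmFields}(III) and \ref{Thm1}. If $F$ is algebraically closed or real closed, the Katz--Lang property fails for $\G_m$ over $\bar F$. If $F$ is $p$-adic, it fails for a Tate curve, whose $n$-torsion surjects onto the trivial module $\Z/n$ for every $n$.

(iii) Each of the three fields contains all roots of unity, and $a$ is not an $\ell$-th power in it for any odd prime $\ell$. For $\Q^{ab}$ this holds because $\Q(\sqrt[\ell]{2})/\Q$ is not Galois. By Theorem \ref{ThmSurf} and Example \ref{Ex1}, $D(X_a)$ has elements of all odd prime orders.
\end{proof}

The proof of (i) also shows that $D(X)'$ is finite for every smooth variety over a local field of positive characteristic.

\section{Transcendental Brauer groups and mixed Hodge structures}\label{Sec6}

Let $k$, $X$ and $Y$ be as in Theorem \ref{Thm3}, and put $H:=H^2(X(\C),\Q)$. For any extension $K/k$ we may identify $\Br X_{\bar K}$ with $\Br\bar X$, so a uniform bound on the exponents of the groups $D(X_K)$ bounds their orders. Theorem \ref{Thm3} therefore follows from:

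\begin{theorem}\label{ThmHodge}
If $W_2H$ is a direct summand of the mixed Hodge structure $H$, then one positive integer kills $D(X_K)$ for all extensions $K/k$. Otherwise, there is a tower of finite extensions $k_n/k$, with union $k_\infty$, such that the exponents of the $D(X_{k_n})$ are unbounded and $D(X_{k_\infty})$ is infinite.
\end{theorem}

\subsection{Proof of Theorem \ref{ThmHodge}}

For curves we have $W_2H=H$ and $\Br\bar X=0$, so assume $\dim X\geq2$. We may extend $k$ finitely. The hypothesis on $Y$ is birationally invariant, so we may also assume that $W=Y\setminus X$ is a strict normal crossings divisor. The group $\Pic\bar Y$ is finitely generated, $\Br\bar Y$ is finite, and $H^2(Y(\C),\Q)$ is spanned by divisors.

We keep the notation of Section \ref{Sec3}. Let $Z_1,\ldots,Z_m$ be the components of $\bar Z$. As in Lemma \ref{LemCurve}, choose smooth connected projective curves $C_1,\ldots,C_n\subset\bar Y^\circ$ spanning the dual of $\NS(\bar Y)_\Q$. We take them to meet $\bar Z$ transversally and in disjoint sets. After extending $k$, all these objects and intersection points are defined over $k$, the varieties $X$ and $Z_i$ have rational points, and $\Gamma_k$ acts trivially on $\Pic\bar Y$. Let $\cL\subset\bigoplus_j\Z C_j$ be the group of cycles $\gamma$ such that the zero-cycle $\gamma\cdot Z$ has degree $0$ on every $Z_i$.

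Let $\tilde G$ be the product of the semiabelian Albanese varieties of the $Z_i$, with rational base points. The Albanese maps identify the mixed Hodge structures $H^1(\tilde G(\C),\Z)$ and $H^1(Z(\C),\Z)$ \cite{Iitaka}. The residue
\[
\Res:H\to H^1(Z(\C),\Q)(-1)
\]
is a morphism of mixed Hodge structures whose kernel is the image $W_2H$ of $H^2(Y(\C),\Q)$ \cite{Deligne2}. By \cite[10.1.3]{Deligne3}, its image is $H^1(G(\C),\Q)(-1)$ for a quotient $G$ of $\tilde G_\C$ by a connected subgroup. Such subgroups are defined over $\ok$, so we may assume that $G$ is defined over $k$. Let $a:Z\to G$ be the resulting morphism. For $\gamma\in\cL$, let $g_\gamma\in G(k)$ be the sum of the zero-cycle $a_*(\gamma\cdot Z)$.

\begin{lemma}\label{LemPeriod}
$W_2H$ is a direct summand of the mixed Hodge structure $H$ if and only if $g_\gamma$ is torsion for every $\gamma\in\cL$.
\end{lemma}

\begin{proof}
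The space $W_2H$ is the quotient of $H^2(Y(\C),\Q)$ by the boundary classes, so $\cL$ spans its dual. It has type $(1,1)$, and $W_1H=0$. Hence a linear retraction $H\to W_2H$ is a morphism of mixed Hodge structures exactly when it kills $F^2H_\C=H^0(Y_\C,\Omega^2(\log W))$. Such a retraction exists if and only if every $\gamma\in\cL$ lifts to a class in $H_2(X(\C),\Q)$ orthogonal to $F^2H_\C$.

Choose a $1$-chain $c$ on $Z(\C)$ with boundary $\gamma\cdot Z$. Remove from $\gamma$ small discs around its intersections with $Z$, and glue in the tube over $c$. This gives a $2$-cycle $\sigma$ on $X(\C)$ lifting $\gamma$. A form $\omega\in F^2H_\C$ is closed and restricts to zero on complex curves, so letting the radius tend to zero gives
\[
\int_\sigma\omega=\pm2\pi i\int_c\Res\omega.
\]
By the Gysin sequence, the other rational lifts of $\gamma$ differ from $\sigma$ by tubes over classes in $H_1(Z(\C),\Q)$.

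Morphisms of mixed Hodge structures are strict, and logarithmic forms are determined by their cohomology classes. So the forms $\Res\omega$ are exactly the $a^*\eta$, with $\eta$ an invariant $1$-form on $G_\C$. Moreover $H_1(Z(\C),\Q)$ surjects onto $H_1(G(\C),\Q)$. The required lift of $\gamma$ therefore exists if and only if the element $\eta\mapsto\int_ca^*\eta$ of $\Lie G_\C$ lies in $H_1(G(\C),\Q)$. The exponential of this element is $g_\gamma$, and the lemma follows.
\end{proof}

For an extension $K/k$, let $\Xi_K$ be the group of $\chi\in H^1(G_K,\qz)$ with $\chi(0)=0$. By \eqref{EqH1} it is isomorphic to $H^1(\bar G,\qz)^{\Gamma_K}$. Each $\chi\in\Xi_K$ is additive on $G(K)$, because the character $\chi(g+h)-\chi(g)-\chi(h)$ of $G_K\times G_K$ is geometrically trivial and vanishes at the origin. Put
\[
\Delta_K:=\sum_{\gamma\in\cL}\Delta(G_K;g_\gamma,0).
\]
This group is generated by the elements $\chi(g_\gamma)=(a^*\chi)(\gamma\cdot Z)$, with $\chi\in\Xi_K$ and $\gamma\in\cL$.

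\begin{lemma}\label{LemComp}
There is an integer $N\geq1$ such that, for every $K/k$, if an integer $e$ kills one of the groups $D(X_K)$ and $\Delta_K$, then $Ne$ kills the other.
\end{lemma}

\begin{proof}
The maximal divisible subgroup $B_0\subset\Br\bar X$ is the image of $H^2(X(\C),\Z(1))\otimes\qz$, and it has finite index. By the construction of $G$, the map $a^*$ is injective on $H^1(\bar G,\qz)$, and $r(B_0)=a^*H^1(\bar G,\qz)$. The kernel of $r$ is $\Br\bar Y$. Let $N_1$ kill $\Br\bar Y$ and $\Br\bar X/B_0$. Then:
\begin{itemize}
\item for each $\alpha\in(\Br\bar X)^{\Gamma_K}$, there is $\chi\in\Xi_K$ with $(N_1\alpha,a^*\chi)\in\cB(X_K)$;
\item for each $\chi\in\Xi_K$, there is $\alpha$ with $(\alpha,N_1a^*\chi)\in\cB(X_K)$.
\end{itemize}
It thus suffices to prove two statements about a pair $x=(\alpha,a^*\chi)\in\cB(X_K)$. If $\alpha$ descends, then all the $\chi(g_\gamma)$ vanish. If they all vanish, then $N_2\alpha$ descends, for some $N_2$ independent of $K$ and $x$.

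Put $M:=H^1(K,\qz)=H^2(K,\Z)$. Let $\iota:\Z^m\to\Z^n$ be the matrix of intersection numbers of the $Z_i$ with the $C_j$, so that $\cL$ is the kernel of its transpose. Let $v:\cB(X_K)\to M^n$ be $\ob$ followed by the map induced by $\deg:\Pic\bar Y\to\Z^n$. By Proposition \ref{PropOb}, $v$ kills the image of $\Br X_K$, it equals $\iota$ on $H^2(K,\Pi)=M^m$, and
\[
\langle\gamma,v(x)\rangle=(a^*\chi)(\gamma\cdot Z)=\chi(g_\gamma)\qquad\text{for }\gamma\in\cL.
\]
If $\alpha$ descends, then $v(x)\in\iota(M^m)$, so these elements vanish.

Conversely, suppose that they vanish. Let $d$ be the product of the non-zero elementary divisors of $\iota$. The Smith normal form shows that $d\,v(x)=\iota(c)$ for some $c\in M^m$, so that $v(dx-c)=0$. As $\deg$ has finite kernel, there is a map $\Z^n\to\Pic\bar Y$ whose composite with $\deg$ is multiplication by some $b>0$ on $\Pic\bar Y$. Hence $\ob(b(dx-c))=0$, and $bd\alpha$ descends by Proposition \ref{PropOb}(a).
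\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmHodge}]
If $W_2H$ is a direct summand, then by Lemma \ref{LemPeriod} one positive integer kills all the $g_\gamma$, as $\cL$ is finitely generated. By additivity it kills every $\Delta_K$, and we conclude by Lemma \ref{LemComp}. Otherwise some $g_\gamma$ has infinite order, and we conclude by Lemmas \ref{LemKummer} and \ref{LemComp}.
\end{proof}

\appendix

\section{Kummer theory of semiabelian varieties}

The following lemma is a weak form of results from the Kummer theory of semiabelian varieties (see \cite{Ribet}). We prove it with a weight argument in the manner of Serre \cite{Serre}.

\begin{lemma}\label{LemKummer}
Let $G$ be a semiabelian variety over a field $k$ finitely generated over $\Q$, and let $g\in G(k)$ have infinite order. There is a tower of finite extensions $k_n/k$, with union $k_\infty$, such that the exponents of the groups $\Delta(G_{k_n};g,0)$ are unbounded and $\Delta(G_{k_\infty};g,0)$ has infinite exponent.
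\end{lemma}

\begin{proof}
Write $G$ as an extension of an abelian variety $A$ by a torus $T$, and fix a prime $\ell$. Replacing $G$ by a quotient, or $g$ by a multiple, can only shrink the groups $\Delta$. So we may assume one of the following:
\begin{enumerate}
\item $G=A$, in which case we put $V:=V_\ell A$;
\item $g\in T(k)$, in which case we put $V:=V_\ell T$.
\end{enumerate}
Let $k_n:=k(G[\ell^n])$. Choose compatible $\ell$-power division points of $g$, in $T$ in the second case, and let $\kappa:\Gamma_k\to T_\ell G\cap V$ be the associated Kummer cocycle.

For a linear form $\varphi:T_\ell G\to\Z_\ell$, pushing out the isogeny $[\ell^n]$ gives a character $\chi\in H^1(G_{k_n},\Z/\ell^n)$ with $\chi(0)=0$ and $\chi(g)=\varphi\circ\kappa\bmod\ell^n$. It therefore suffices to find $\tau\in\Gamma_{k_\infty}$ with $\kappa(\tau)\neq0$: one then chooses $\varphi$ with $\varphi(\kappa(\tau))\neq0$ and lets $n$ grow.

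Suppose that there is no such $\tau$. Then $\kappa$ factors through the $\ell$-adic Lie group $\mathcal G:=\Gal(k_\infty/k)\subset\mathrm{GL}(V_\ell G)$. Let $\Phi\in\mathcal G$ be a Frobenius element at a closed point of a model of $k$ over $\Z[1/\ell]$ on which $G$ extends to an extension of an abelian scheme by a torus. Let $q$ be the cardinality of the residue field. The eigenvalues of $\Phi$ have complex absolute value $q^{1/2}$ on $V_\ell A$ and $q$ on $V_\ell T$. The Lie algebra of $\mathcal G$ preserves $V_\ell T$. So the eigenvalues of $\Phi$ on $\Lie\mathcal G$ have absolute value $1$ in the first case, and $1$ or $q^{1/2}$ in the second. In both cases, there is no non-zero $\Phi$-equivariant linear map $\Lie\mathcal G\to V$.

As $\Phi-1$ is invertible on $V$, we may change $\kappa$ by a coboundary with values in $V$ so that $\kappa(\Phi)=0$. Then $\kappa(\Phi\sigma\Phi^{-1})=\Phi\kappa(\sigma)$ for all $\sigma\in\mathcal G$. The continuous homomorphism $\mathcal G\to V\rtimes\mathcal G$, $\sigma\mapsto(\kappa(\sigma),\sigma)$, is analytic. The first component of its differential is $\Phi$-equivariant, hence zero. So $\kappa$ vanishes on an open subgroup.

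Thus the Kummer class of $g$ vanishes in $H^1(L,V)$ for some finite extension $L/k$, which we may take to split $T$. A non-zero multiple of $g$ is then infinitely $\ell$-divisible in $A(L)$ or in $T(L)$. This is impossible, since $A(L)$ is finitely generated and $L^*$ is free modulo torsion.
\end{proof}

\end{document}
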